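\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\weak}{\rightarrow_{weak}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the weak convergence of\\
empirical Wasserstein type distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berthet and Fort found the rate and the weak limit of the transport cost
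between two possibly dependent samples from one distribution on $\R$, for
convex costs that vary regularly at $0$ with index in $[1,2)$. We give a short
proof of their theorem under weaker assumptions. It uses no strong
approximation: each tail is disposed of by a single second moment estimate for
order statistics. A monotonicity argument of similar length gives their limit
theorems for distinct marginals under one integrability condition. We also show
that, for index $1$, their tail condition needs a correction if the cost has
slope zero at the origin and is not polynomially bounded.

\smallskip\noindent
\texttt{Central limit theorems, Generalized Wasserstein distances, Order
statistics, Regular variation, Dependent samples.}\\
62G30, 62G20, 60F05, 60F17
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The main theorem of Berthet and Fort \cite[Theorem 9]{BF} describes an empirical
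transport cost on the line when the two samples have the same marginal
distribution. The behavior of the cost at $0$ dictates the rate and the limit,
provided that its growth at infinity is balanced against the tails of the
distribution. All the difficulty lies in these tails. The proof in \cite{BF}
cuts each of them into three zones and the central part into three random sets.
It relies on a weighted law of the iterated logarithm for quantile processes and
on a joint strong approximation with a polynomial rate, both taken from Berthet,
Fort and Klein \cite{BFK}. The purpose of this note is to replace that
construction by an elementary estimate.

Much is known about the power costs $|x-y|^b$. The one-sample limit is due to del
Barrio, Gin\'e and Matr\'an \cite{BGM} for $b=1$, and the case $b=2$ is studied
in \cite{Mason,BGU}. Beare and Kaji \cite{BK} characterize the weak convergence
of the quantile process in $L^1$. The survey \cite[Section 2]{BGLR}, building in
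particular on \cite{CH}, obtains convergence in $L^b$ when the density quantile
function is monotone near the endpoints and the limit has paths in $L^b$. For
pure powers these results allow heavier tails than Theorem~\ref{thE} below.
However, convergence in $L^b$ with $b<2$ does not control a cost that grows
quadratically or exponentially at infinity, as \cite{BF} permits. For such costs
we know of no proof other than the original one. For power costs and distinct
marginals see also \cite{BGLR,RBL}.

\subsection{Setting}

Let $(X_i,Y_i)$, $i\ge1$, be independent copies of a pair $(X,Y)$ with an
arbitrary joint distribution function $H$ and marginals $F$, $G$. Denote by
$\F_n$, $\G_n$ the empirical distribution functions of the first $n$ values of
each coordinate. For $c(x,y)=\rho_c(x-y)$ with $\rho_c$ convex, the quantile
coupling is optimal \cite{CSS}, and the transport costs are
\[
W_c(F,G)=\int_0^1\rho_c(\tau(u))\,du,\qquad
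W_c(\F_n,\G_n)=\frac1n\sum_{i=1}^n\rho_c(X_{(i)}-Y_{(i)}),
\]
where $\tau=F^{-1}-G^{-1}$. We write $E=\{\tau=0\}$ and $D=\{\tau\neq0\}$, and
$\weak$ stands for convergence in distribution.

\subsection{Overview}

On $[\delta,1-\delta]$ the textbook limit theorem for quantile processes is
enough, so the only task is to show that the two tails contribute little. Suppose
that $F=G$. On the exponential scale, the $k$-th largest observation of either
sample has variance at most $2/k$. Hence the gap between the $k$-th largest $X_i$
and the $k$-th largest $Y_i$ is about $k^{-1/2}$ times the corresponding
quantile, or less, whatever $H$ is. Gaps smaller than $1$ are handled by the
regular variation of the cost, and larger gaps by a Chebyshev type bound. The
tail condition of \cite{BF} turns the latter bound into the general term of a
convergent series. The same estimate thus applies from the sample maximum down to
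the quantile of order $1-\delta$.

The tools are classical. R\'enyi's representation \cite{Renyi} was applied to
$L$-statistics in \cite{CGJ} and to the variance of order statistics in
\cite{BT}. Linear bounds such as that of Daniels \cite{Daniels} are a standard
device for $L$-statistics \cite{SW}. Moments of order statistics are used for
power costs by Mason \cite{Mason} and by Bobkov and Ledoux \cite{BL}. What we add
is their combination with inequality \eqref{key} below and, when $F\ne G$, a
monotonicity argument that reduces the tails to one-sample $W_1$ bounds. No
result of \cite{BF} or \cite{BFK} is used.

Section~\ref{sec:hyp} lists the assumptions and derives them from those of
\cite{BF}. The results are stated in Section~\ref{sec:main} and specialized to
power costs in Section~\ref{sec:app}. Section~\ref{sec:proof} contains the proofs;
that of the main theorem consists of Sections~\ref{sec:red} and~\ref{sec:E}. We do
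not revisit the two special cases, index $2$ and compact support, that are treated
separately in \cite{BF}.

\section{Assumptions}\label{sec:hyp}

We keep the labels of \cite{BF}. A prime marks a condition that has been relaxed.

\subsection{Assumptions $(FG)$}

Put $h_X=F'\circ F^{-1}$ and $h_Y=G'\circ G^{-1}$. The conditions on the marginals
are
\begin{align*}
(FG1')\quad&F\text{ and }G\text{ have continuous positive densities on }\R,\\
(FG3)\quad&\sup_{0<u<1}\frac{\min(u,1-u)}{(|F^{-1}(u)|+1)\,h_X(u)}<+\infty .
\end{align*}
Second derivatives are not needed, and neither are the conditions $(FG0)$ and
$(FG2)$ of \cite{BF}.

\subsection{Assumptions $(C)$}

For $x\ge0$ let $\rho_\pm(x)=\rho_c(\pm x)$ and $\rho=\max(\rho_-,\rho_+)$. The
conditions on the cost are
\begin{align*}
(C0)\quad&\rho_c:\R\to[0,+\infty)\text{ is convex and }\rho_c(0)=0,\\
(C2')\quad&\rho_\pm\text{ are positive on }(0,+\infty)
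\text{ and regularly varying at $0$ with indices }b_\pm\ge1,\\
(C4)\quad&\rho_\pm(x)/\rho(x)\to\pi_\pm\text{ as }x\searrow0 .
\end{align*}
The smoothness condition $(C1)$ and the regularity at infinity $(C3)$ of \cite{BF}
are dropped. Note that $\max(\pi_-,\pi_+)=1$, that $\rho(x)$ and $\rho(x)/x$ are
non-decreasing, and that $\rho(x)=x^bL(x)$ with $b=\min(b_-,b_+)$ and $L$ slowly
varying at $0$. For each $p>b$ we have $\rho(2s)\le2^p\rho(s)$ for small $s$.
Iterating gives Potter's bound \cite[Theorem 1.5.6]{BGT}: for some constant $K$,
\begin{equation}\label{potter}
\rho(x)\le K(x/s)^p\rho(s),\qquad 0<s\le x\le1 .
\end{equation}

\subsection{Assumptions $(CFG)$}\label{sec:CFG}

In this subsection $t=\min(u,1-u)$ and $y=|F^{-1}(u)|$, so that $y\to+\infty$ as
$t\to0$.

\medskip\noindent\textbf{Assumption} $(CFG_E')$. We have $b<2$ and
$y\rho(y)=o\big(\rho(\sqrt t)/t\big)$ as $t\to0$.

\medskip
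Written in terms of quantiles, the condition $(CFG_E)$ of \cite{BF} asks that
$b_\pm<2$ and that, for some $\theta_2>0$ and all small $t$,
\begin{align}
y^2\rho(y)&\le t^{b/2-1}L(\sqrt t)\,(\log(1/t))^{-\theta_2}&&\text{if }b>1,
\label{BFi}\\
y^2\rho(y)&\le t^{-1/2}(\log(1/t))^{-\theta_2}&&\text{if }b=1.\label{BFii}
\end{align}
Since $t^{b/2-1}L(\sqrt t)=\rho(\sqrt t)/t$, inequality \eqref{BFi} implies
$(CFG_E')$ for every $b\in[1,2)$. For $b=1$, inequality \eqref{BFii} implies
$(CFG_E')$ in each of two cases. The first is $L(0):=\lim_{x\searrow0}\rho(x)/x>0$,
because then $\rho(\sqrt t)/t\ge L(0)t^{-1/2}$. The second is $\rho(y)=O(y^A)$ at
infinity for some $A\ge1$, because then
$(y\rho(y))^{1+1/(A+1)}=O(y^2\rho(y))=O(t^{-1/2})$, and the power of $t$ so gained
absorbs $L(\sqrt t)$. Proposition~\ref{counter} deals with the remaining case.

\medskip\noindent\textbf{Assumption} $(CFG_D')$. We have
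\[
\int_0^{+\infty}\Big(\sqrt{\PP(\rho_c(X)>s)}+\sqrt{\PP(\rho_c(-Y)>s)}\Big)ds
<+\infty .
\]

Both $(CFG_D)$ and $(CFG_{ED})$ of \cite{BF} include the inequality
$(\psi\circ l^{-1})'(z)\ge2+2\theta/z$ for large $z$, where $\theta>1$,
$l=\log\rho_\pm$, and $e^{-\psi}$ is a tail function. We read it as applying to the
tails of both marginals. It is used in that way in \cite[Section 5.2]{BF}, and
without a condition on $G$ the cost $W_c(F,G)$ could be infinite. Integrating the
inequality shows that the two probabilities above are
$O(s^{-2}(\log s)^{-2\theta})$, so $(CFG_D')$ follows. This consequence was noted
in \cite{BFK}, where it is described as an almost minimal requirement.

\section{Statement of the results}\label{sec:main}

Let $(B^X,B^Y)$ be jointly Gaussian standard Brownian bridges with
$\E(B^X(u)B^Y(v))=H(F^{-1}(u),G^{-1}(v))-uv$, and define
\[
\B=\frac{B^X}{h_X}-\frac{B^Y}{h_Y},\qquad v_n=\frac1{\rho(1/\sqrt n)} .
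\]

\begin{theorem}\label{thE}
Let $F=G$. Under $(FG1')$, $(FG3)$, $(C0)$, $(C2')$, $(C4)$ and $(CFG_E')$,
\[
v_nW_c(\F_n,\G_n)\weak
\pi_-\int_0^11_{\{\B(u)<0\}}|\B(u)|^{b_-}du
+\pi_+\int_0^11_{\{\B(u)>0\}}|\B(u)|^{b_+}du .
\]
The limit is almost surely finite. It is almost surely positive when
$\PP(X=Y)<1$.
\end{theorem}

By Section~\ref{sec:CFG}, this contains \cite[Theorem 9]{BF} unless $b=1$,
$L(0)=0$ and $\rho$ is not polynomially bounded. In that case Theorem~\ref{thE}
still applies under \eqref{BFi}, which is the inequality that the original proof
uses for all $b$ (see the proof of \cite[Lemma 22]{BF}). Under \eqref{BFii} alone
the conclusion can fail.

\begin{proposition}\label{counter}
There exist independent $X$, $Y$ with $F=G$ and a cost with $b_\pm=1$ and $L(0)=0$
such that the conditions $(FG)$ and $(C)$ of \cite{BF} and \eqref{BFii} hold, while
$v_nW_c(\F_n,\G_n)\to+\infty$ in probability.
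\end{proposition}

We turn to arbitrary marginals. Denote the one-sided directional derivative of the
cost by $\rho_c'(a;x)=\lim_{s\searrow0}(\rho_c(a+sx)-\rho_c(a))/s$.

\begin{theorem}\label{thD}
Under $(FG1')$, $(C0)$ and $(CFG_D')$, the cost $W_c(F,G)$ is finite and
\[
\sqrt n\,\big(W_c(\F_n,\G_n)-W_c(F,G)\big)\weak\int_0^1\rho_c'(\tau(u);\B(u))\,du,
\]
where the integral almost surely converges absolutely. If $\rho_c$ is
differentiable away from $0$, the limit equals
\begin{equation}\label{limD}
\int_D\rho_c'(\tau(u))\B(u)\,du+\rho_-'(0)\int_E1_{\{\B(u)<0\}}|\B(u)|\,du
+\rho_+'(0)\int_E1_{\{\B(u)>0\}}|\B(u)|\,du,
\end{equation}
and the first term is a centered Gaussian variable.
\end{theorem}

\begin{remark}
If $\rho_\pm(x)=x^{b_\pm}L_\pm(x)$, then $\rho_\pm'(0)$ is $L_\pm(0)$ for $b_\pm=1$
and $0$ for $b_\pm>1$. Thus \eqref{limD} gives Theorems 14 and 16 of \cite{BF}, with
one amendment: these are printed with $|\rho_c'(\tau)|$ in place of $\rho_c'(\tau)$.
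When $D=(0,1)$ this does not affect the law, since $\tau$ has constant sign. In
general the signed formula is the correct one, and it is also the one reached in
\cite[Section 5.3]{BF}.
\end{remark}

\section{Applications}\label{sec:app}

Taking $\rho_c(x)=|x|^b$ in the two theorems gives the null and alternative
distributions of the comparison tests proposed in \cite{BF}.

\begin{corollary}
Assume $(FG1')$ and let $1\le b<2$.

\noindent(i) If $F=G$ satisfies $(FG3)$ and $\PP(|X|>y)=o(y^{-2(b+1)/(2-b)})$, then
\[
n^{b/2}W_b^b(\F_n,\G_n)\weak\int_0^1|\B(u)|^bdu .
\]
(ii) If $\sqrt{F(1-F)}$ and $\sqrt{G(1-G)}$ are integrable on $\R$, then
\[
\sqrt n\,\big(W_1(\F_n,\G_n)-W_1(F,G)\big)\weak
\int_D\mathrm{sign}(\tau(u))\B(u)\,du+\int_E|\B(u)|\,du .
\]
\end{corollary}

For comparison, \cite{BF} requires a tail exponent above $2(b+2)/(2-b)$ in (i), and
above $6$ in (ii) when $F$ and $G$ share a tail. The condition in (ii) is the
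one-sample condition of \cite{BGM}.

\section{Proofs}\label{sec:proof}

\subsection{Reduction to the tails}\label{sec:red}

Let $\beta_n=\sqrt n(\F_n^{-1}-\G_n^{-1}-\tau)$. Under $(FG1')$, for every fixed
$\delta\in(0,1/2)$,
\begin{equation}\label{clt}
\beta_n\weak\B\quad\text{for the uniform norm on }[\delta,1-\delta].
\end{equation}
This is the usual limit theorem for central quantiles. The half-planes
$\{x\le a\}$ and $\{y\le a\}$, $a\in\R$, form a Donsker class, so
$\sqrt n(\F_n-F,\G_n-G)\weak(B^X\circ F,B^Y\circ G)$ for the uniform norm. The map
$F\mapsto F^{-1}|_{[\delta,1-\delta]}$ is Hadamard differentiable, tangentially to
continuous functions, at any $F$ with a continuous positive density, with
derivative $\alpha\mapsto-(\alpha\circ F^{-1})/h_X$ \cite[Lemma 3.9.23]{VW}. The
delta method gives the limit $-\B$, which has the law of $\B$.

Take $a_n=v_n$ for Theorem~\ref{thE} and $a_n=\sqrt n$ for Theorem~\ref{thD}, and
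set
\[
\Phi_n(u,x)=a_n\big(\rho_c(\tau(u)+x/\sqrt n)-\rho_c(\tau(u))\big).
\]
The statistic under study is then $\int_0^1\Phi_n(u,\beta_n(u))\,du$. In the first
case $\tau=0$, and $(C2')$ and $(C4)$ show that $\Phi_n$ converges pointwise to
\[
\Phi(u,x)=\pi_-1_{\{x<0\}}|x|^{b_-}+\pi_+1_{\{x>0\}}|x|^{b_+}.
\]
In the second case $\Phi_n$ converges pointwise to $\Phi(u,x)=\rho_c'(\tau(u);x)$.
By convexity, in both cases the convergence is locally uniform in $x$ for each $u$,
and $\sup_n|\Phi_n|$ is bounded on compact subsets of $(0,1)\times\R$. Define
\[
T_n(\delta)=\int_{\{\min(u,1-u)<\delta\}}|\Phi_n(u,\beta_n(u))|\,du .
\]

\begin{lemma}\label{reduction}
Suppose that
\begin{equation}\label{tail}
\lim_{\delta\to0}\,\limsup_{n\to+\infty}\PP(T_n(\delta)>\lambda)=0
\quad\text{for all }\lambda>0 .
\end{equation}
Then $\Phi(\cdot,\B(\cdot))$ is almost surely integrable on $(0,1)$, and
$\int_0^1\Phi_n(u,\beta_n(u))\,du\weak\int_0^1\Phi(u,\B(u))\,du$.
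\end{lemma}

\noindent\textbf{Proof.} If measurable functions $z_n$ converge uniformly on
$[\delta,1-\delta]$ to a continuous $z$, then
$\Phi_n(\cdot,z_n(\cdot))\to\Phi(\cdot,z(\cdot))$ in $L^1[\delta,1-\delta]$ by
bounded convergence. Hence \eqref{clt} and the extended continuous mapping theorem
\cite[Theorem 1.11.1]{VW} give
$\Phi_n(\cdot,\beta_n(\cdot))\weak\Phi(\cdot,\B(\cdot))$ in $L^1[\delta,1-\delta]$
for every $\delta$. For $\delta'<\delta$, the portmanteau theorem then yields
\[
\PP\Big(\int_{\{\delta'\le\min(u,1-u)<\delta\}}|\Phi(u,\B(u))|\,du>\lambda\Big)
\le\limsup_{n\to+\infty}\PP(T_n(\delta)>\lambda).
\]
Letting $\delta'\to0$ and then $\delta\to0$ proves the integrability. The integrals
over $[\delta,1-\delta]$ converge weakly, and the remainders vanish in probability
as $\delta\to0$, in the sense of \eqref{tail} for the sequence and almost surely for
the limit. The conclusion follows by \cite[Theorem 3.2]{Bil}.\hfill$\square$

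\medskip
Replacing $X$, $Y$, $\rho_c(x)$ by $-X$, $-Y$, $\rho_c(-x)$ preserves the
assumptions and exchanges the tails. It therefore suffices to prove \eqref{tail} for
the part $T_n^+(\delta)$ of $T_n(\delta)$ that comes from $(1-\delta,1)$. Put
\[
q_X(t)=F^{-1}(1-t),\quad q_Y(t)=G^{-1}(1-t),\quad U_i=1-F(X_i),\quad V_i=1-G(Y_i).
\]
The functions $q_X$, $q_Y$ decrease, each of $(U_i)$ and $(V_i)$ is a uniform
sample, and
\begin{equation}\label{repr}
\F_n^{-1}(1-t)=q_X(U_{(k)}),\qquad\G_n^{-1}(1-t)=q_Y(V_{(k)}),
\qquad\frac{k-1}n<t<\frac kn .
\end{equation}

\subsection{The case $F=G$}\label{sec:E}

We prove Theorem~\ref{thE}. Two facts on uniform order statistics are needed.
Daniels' identity \cite{Daniels}, see also \cite[Chapter 9]{SW}, states that
\begin{equation}\label{daniels}
\PP\big(U_{(k)}\ge\varepsilon k/n\text{ for all }k\le n\big)=1-\varepsilon,
\qquad0<\varepsilon<1 .
\end{equation}
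R\'enyi's representation \cite{Renyi} states that $-\log U_{(k)}$ has the law of
$\sum_{j=k}^ne_j/j$, with $e_j$ independent standard exponential variables. As
$U_{(k)}$ and $V_{(k)}$ have the same law, it gives for any dependence between them
\begin{equation}\label{renyi}
\E\big(\log U_{(k)}-\log V_{(k)}\big)^2\le4\,\mathrm{Var}(\log U_{(k)})
=4\sum_{j=k}^n\frac1{j^2}\le\frac8k .
\end{equation}

\step{0} Write $q=q_X=q_Y$. Below, $K$ denotes constants that do not depend on $n$,
$k$, $\delta$ or $\varepsilon$. Fix $t_0\in(0,1/2)$ with $q(t_0)\ge1$. By $(FG3)$,
\begin{equation}\label{lip}
t|q'(t)|\le Kq(t),\qquad0<t\le t_0 .
\end{equation}
By $(CFG_E')$, the quantity
\[
\eta(\delta)=\sup_{0<t\le\delta}\frac{t\,q(t)\rho(q(t))}{\rho(\sqrt t)},
\qquad0<\delta\le t_0,
\]
is finite and tends to $0$ with $\delta$. Since $b<2$ we have $b<4/(4-b)<2$. Fix
$p$ with $b<p<4/(4-b)$, then $\gamma$ with $p(4-b)/4<\gamma<1$. From
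$\rho(1)q^2\le q\rho(q)$ we get
\begin{equation}\label{power}
\Big(\frac{q(t)^2}t\Big)^{p/2}\le K\Big(\frac{\rho(\sqrt t)}{t^2}\Big)^{p/2}
\le Kt^{-\gamma},\qquad0<t\le t_0,
\end{equation}
because the middle term varies regularly with index $-p(4-b)/4$.

\step{1} We bound the cost. For $0\le x\le y$ with $y>0$, and all $n$,
\begin{equation}\label{key}
v_n\rho(x)\le1+K(nx^2)^{p/2}+v_nx^2\,\frac{\rho(y)}y .
\end{equation}
Indeed, the first term suffices for $x\le1/\sqrt n$, by monotonicity. The second
suffices for $1/\sqrt n\le x\le1$, by \eqref{potter}. The third suffices for
$x\ge1$, since $\rho(x)/x\le\rho(y)/y$.

\step{2} We bound the gaps $\Delta_k=|q(U_{(k)})-q(V_{(k)})|$. Let
$0<\varepsilon<1$, $0<\delta<t_0/2$ and $n\ge1/\delta$. Put
$m=\lceil n\delta\rceil\le2n\delta$ and $t_k=\varepsilon k/n$, and consider
\[
\Omega_n=\big\{U_{(k)}\in[t_k,t_0]\text{ and }V_{(k)}\in[t_k,t_0]
\text{ for all }k\le m\big\}.
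\]
By \eqref{daniels}, and since $U_{(m)}$ and $V_{(m)}$ tend to $\delta$ in
probability, $\limsup_n\PP(\Omega_n^c)\le2\varepsilon$. On $\Omega_n$ and for
$k\le m$, both $q(U_{(k)})$ and $q(V_{(k)})$ lie in $[1,q(t_k)]$. Together with
\eqref{lip} this gives
\[
\Delta_k\le q(t_k),\qquad\Delta_k\le Kq(t_k)\,|\log U_{(k)}-\log V_{(k)}| .
\]
Hence \eqref{renyi} implies
\begin{equation}\label{gap}
\E(\Delta_k^21_{\Omega_n})\le K\,\frac{q(t_k)^2}k,\qquad k\le m .
\end{equation}

\step{3} We sum over $k$. By \eqref{repr},
$T_n^+(\delta)\le n^{-1}\sum_{k\le m}v_n\rho(\Delta_k)$. On $\Omega_n$ apply
\eqref{key} with $x=\Delta_k$ and $y=q(t_k)$. Taking expectations, with \eqref{gap}
and Jensen's inequality ($p<2$), we obtain
\[
\E(T_n^+(\delta)1_{\Omega_n})\le2\delta
+\frac Kn\sum_{k\le m}\Big(\frac{n\,q(t_k)^2}k\Big)^{p/2}
+\frac Kn\sum_{k\le m}\frac{v_n\,q(t_k)\rho(q(t_k))}k .
\]
Since $n/k\le1/t_k$, \eqref{power} bounds the second term by
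$Kn^{-1}\sum_{k\le m}t_k^{-\gamma}\le K\varepsilon^{-1}\delta^{1-\gamma}$. For the
third, the definition of $\eta$ and \eqref{potter} give
\[
\frac{v_n\,q(t_k)\rho(q(t_k))}{nk}
\le\frac{\eta(2\delta)}{\varepsilon k^2}\,\frac{\rho(\sqrt{k/n})}{\rho(1/\sqrt n)}
\le\frac{K\eta(2\delta)}{\varepsilon}\,k^{p/2-2},
\]
and $\sum_kk^{p/2-2}<+\infty$ because $p<2$. By Markov's inequality,
\[
\limsup_{n\to+\infty}\PP(T_n^+(\delta)>\lambda)\le2\varepsilon
+\frac K{\varepsilon\lambda}\big(\delta^{1-\gamma}+\eta(2\delta)\big).
\]
Let $\delta\to0$, then $\varepsilon\to0$. This proves \eqref{tail}, and
Lemma~\ref{reduction} gives the weak convergence and the finiteness of the limit.

\step{4} It remains to check positivity when $\PP(X=Y)<1$. Since
$\max(\pi_-,\pi_+)=1$ and $B=B^X-B^Y=h_X\B$ is continuous and symmetric in law, it
is enough to show that $\PP(B\le0\text{ on }(0,1))=0$. The process $B$ has the
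covariance of the centered variables
$\xi_u=1_{\{X\le F^{-1}(u)\}}-1_{\{Y\le F^{-1}(u)\}}$, which take values in
$\{-1,0,1\}$. With $\sigma^2(u)=\E\xi_u^2=\E|\xi_u|$ we therefore have
$|\E(B(u)B(v))|\le\sigma^2(v)$. The function $\sigma$ is continuous, tends to $0$ at
$0$, and does not vanish identically because $\PP(X\ne Y)>0$. Given $N$ and a small
$\alpha>0$, choose $u_1,\dots,u_N$ with $\sigma(u_j)=\alpha^j$. The standard normal
variables $B(u_j)/\sigma(u_j)$ have pairwise correlations at most $\alpha$ in
absolute value. As $\alpha\to0$, the probability that they are all non-positive
thus tends to $2^{-N}$. Since $N$ is arbitrary, the proof is
complete.\hfill$\square$

\subsection{The general case}

We prove Theorem~\ref{thD}. Write $U_n(t)=U_{(\lceil nt\rceil)}$ and
$V_n(t)=V_{(\lceil nt\rceil)}$. The next lemma localizes the classical bound on
$\E W_1(\F_n,F)$, for which see \cite{BGM,BL}.

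\begin{lemma}\label{W1}
If $w:(0,1)\to[0,+\infty)$ is non-increasing and $0<\delta\le1$, then
\[
\sqrt n\;\E\int_0^\delta|w(U_n(t))-w(t)|\,dt
\le\int_0^{+\infty}\sqrt{\delta\wedge\PP(w(U_1)>s)}\,ds
=\int_0^\delta\frac{w(t)}{2\sqrt t}\,dt .
\]
\end{lemma}

\noindent\textbf{Proof.} The sets $\{w>s\}$ and $\{w\circ U_n>s\}$ are intervals
starting at $0$, of lengths $r=\PP(w(U_1)>s)$ and
$r_n=n^{-1}\#\{i\le n:w(U_i)>s\}$. Fubini's theorem gives the stated equality, and
also
\[
\int_0^\delta|w(U_n(t))-w(t)|\,dt
=\int_0^{+\infty}|\delta\wedge r_n-\delta\wedge r|\,ds .
\]
If $r=0$ the last integrand vanishes almost surely. Otherwise it is at most
$|r_n-r|\,(\delta\wedge r)/r$: this is clear for $r\le\delta$, and for $r>\delta$ it
follows from $\delta-r_n\le\delta(1-r_n/r)$. As $\E|r_n-r|\le\sqrt{r/n}$, its
expectation is at most $\sqrt{(\delta\wedge r)/n}$.\hfill$\square$

\step{1} We write the cost as a difference of monotone functions. For $x,y\ge0$ let
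\[
c_1(x,y)=\rho_c(x)+\rho_c(-y),\qquad c_2(x,y)=c_1(x,y)-\rho_c(x-y).
\]
By $(C0)$ both functions are non-decreasing in each variable. For $c_2$ this holds
because the increment of a convex function over an interval grows as the interval
moves to the right. Both vanish at $(0,0)$, so $0\le c_2\le c_1$. The functions
\[
w_j(t)=c_j\big(\max(q_X(t),0),\max(q_Y(t),0)\big),\qquad j=1,2,
\]
are thus non-increasing, with $0\le w_2\le w_1$. The equality in Lemma~\ref{W1},
applied with $\delta=1$ to each of the two terms of $w_1$, and $(CFG_D')$ give
$\int_0^1w_1(t)t^{-1/2}dt<+\infty$. Fix $t_0\in(0,1/2)$ with $q_X(t_0)\ge0$ and
$q_Y(t_0)\ge0$. For $t\le t_0$ we have $\rho_c(\tau(1-t))=w_1(t)-w_2(t)$. With the
same argument for the left tail, this shows that $W_c(F,G)<+\infty$.

\step{2} Let $\delta<t_0$. The event $\{U_n(\delta)\le t_0,\ V_n(\delta)\le t_0\}$
has probability tending to $1$. On it, for $t\le\delta$, monotonicity places
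$c_j(q_X(U_n(t)),q_Y(V_n(t)))$ between $w_j(U_n(t))$ and $w_j(V_n(t))$. By
\eqref{repr} and $c=c_1-c_2$, it follows that
\[
T_n^+(\delta)\le\sqrt n\sum_{j=1}^2\int_0^\delta
\big(|w_j(U_n(t))-w_j(t)|+|w_j(V_n(t))-w_j(t)|\big)\,dt .
\]
By Lemma~\ref{W1}, the expectation of the right-hand side is at most
$2\int_0^\delta w_1(t)t^{-1/2}dt$, which tends to $0$ with $\delta$. Markov's
inequality gives \eqref{tail}, and Lemma~\ref{reduction} gives the convergence.
Splitting $(0,1)$ into $D$ and $E$ yields \eqref{limD}. Its first term is the almost
sure limit of the centered Gaussian integrals over $D\cap[\delta,1-\delta]$, so it
is centered Gaussian with finite variance.\hfill$\square$

\subsection{A special case: $b=1$ and $L(0)=0$}

We prove Proposition~\ref{counter}. Let $\rho_c(x)=\rho(|x|)$, where $\rho$ is
convex, of class $\mathcal C_2$ on $(0,+\infty)$, and
\[
\rho(x)=x\exp\big(-(\log(1/x))^{2/3}\big)\text{ for small }x,\qquad
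\rho(y)=\exp\big((\log y)^2\big)\text{ for large }y .
\]
Both pieces are convex, and they can be joined if the second starts far enough
out. The conditions $(C)$ of \cite{BF} hold with $b_\pm=1$, $L(0)=0$ and
$l_\pm(y)=(\log y)^2$. Let $X$ and $Y$ be independent, with a common symmetric,
smooth and positive density such that $\PP(X>y)=\exp(-2(2+\log y)^2)$ for large
$y$. With $s=\log(1/t)$ and $t$ small,
\[
\log q(t)=\sqrt{s/2}-2,\qquad t|q'(t)|=\frac{q(t)}{\sqrt{8s}},\qquad
q(t)^2\rho(q(t))=t^{-1/2}e^{-\sqrt{2s}} .
\]
These formulas give $(FG3)$ and \eqref{BFii}. They also show that $\log|q'(t)|$ has
a bounded derivative with respect to $s$, which is $(FG2)$ of \cite{BF}.

The pair $(nU_{(1)},nV_{(1)})$ converges weakly to two independent exponential
variables. By the mean value theorem in the variable $s$, the gap
$\Delta_1=|X_{(n)}-Y_{(n)}|$ therefore satisfies
\[
\log\Delta_1=\sqrt{(\log n)/2}-\tfrac12\log\log n+O_P(1).
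\]
Hence $\log\rho(\Delta_1)=\frac12\log n+O_P(\sqrt{\log n}\,\log\log n)$, and
\[
v_nW_c(\F_n,\G_n)\ge\frac{v_n}n\rho(\Delta_1)
=\exp\Big(\big(\tfrac12\log n\big)^{2/3}+O_P\big(\sqrt{\log n}\,\log\log n\big)\Big),
\]
which tends to $+\infty$ in probability.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BK} B.~K. Beare and T.~Kaji. A necessary and sufficient condition for
convergence in distribution of the quantile process in $L^1(0,1)$.
arXiv:2502.01254, 2025. Accepted in \emph{Bernoulli}.

\bibitem{BF} P.~Berthet and J.-C. Fort. Weak convergence of empirical Wasserstein
type distances. arXiv:1911.02389, 2019.

\bibitem{BFK} P.~Berthet, J.-C. Fort and T.~Klein. A central limit theorem for
Wasserstein type distances between two distinct univariate distributions.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:954--982, 2020.
arXiv:1710.09763.

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}, second
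edition. Wiley, 1999.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular
Variation}. Cambridge University Press, 1987.

\bibitem{BL} S.~Bobkov and M.~Ledoux. One-dimensional empirical measures, order
statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.},
261(1259), 2019.

\bibitem{BT} S.~Boucheron and M.~Thomas. Concentration inequalities for order
statistics. \emph{Electron. Commun. Probab.}, 17(51), 2012.

\bibitem{CSS} S.~Cambanis, G.~Simons and W.~Stout. Inequalities for $Ek(X,Y)$ when
the marginals are fixed. \emph{Z. Wahrsch. Verw. Gebiete}, 36:285--294, 1976.

\bibitem{CGJ} H.~Chernoff, J.~L. Gastwirth and M.~V. Johns. Asymptotic distribution
of linear combinations of functions of order statistics with applications to
estimation. \emph{Ann. Math. Statist.}, 38:52--72, 1967.

\bibitem{CH} M.~Cs\"org\H{o} and L.~Horv\'ath. \emph{Weighted Approximations in
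Probability and Statistics}. Wiley, 1993.

\bibitem{Daniels} H.~E. Daniels. The statistical theory of the strength of bundles
of threads. I. \emph{Proc. Roy. Soc. London Ser. A}, 183:405--435, 1945.

\bibitem{BGM} E.~del Barrio, E.~Gin\'e and C.~Matr\'an. Central limit theorems for
the Wasserstein distance between the empirical and the true distributions.
\emph{Ann. Probab.}, 27:1009--1071, 1999.

\bibitem{BGU} E.~del Barrio, E.~Gin\'e and F.~Utzet. Asymptotics for $L_2$
functionals of the empirical quantile process, with applications to tests of fit
based on weighted Wasserstein distances. \emph{Bernoulli}, 11:131--189, 2005.

\bibitem{BGLR} E.~del Barrio, A.~Gonz\'alez-Sanz, J.-M. Loubes and
D.~Rodr\'iguez-V\'itores. Distributional limit theory for optimal transport.
arXiv:2505.19104, 2025.

\bibitem{Mason} D.~M. Mason. Weak convergence of the weighted empirical quantile
process in $L^2(0,1)$. \emph{Ann. Probab.}, 12:243--255, 1984.

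\bibitem{Renyi} A.~R\'enyi. On the theory of order statistics. \emph{Acta Math.
Acad. Sci. Hungar.}, 4:191--231, 1953.

\bibitem{RBL} D.~Rodr\'iguez-V\'itores, E.~del Barrio and J.-M. Loubes. An improved
central limit theorem for the empirical sliced Wasserstein distance.
arXiv:2503.18831, 2025.

\bibitem{SW} G.~R. Shorack and J.~A. Wellner. \emph{Empirical Processes with
Applications to Statistics}. Wiley, 1986.

\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and
Empirical Processes}. Springer, 1996.

\end{thebibliography}
\end{document}
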